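\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmM}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\dd{\mathrm{d}}
\def\oo{\langle \omega,\omega \rangle}
\def\isom{\xrightarrow{\cong}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of de Jong's theorem on symmetric roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each pair of Weierstrass points on a hyperelliptic curve determines a section of the Deligne self-pairing of the dualising sheaf. Using semistable models and a compactified moduli stack, R.~de Jong proved that these sections differ by powers of symmetric roots. We compute the sections themselves, from the leading terms of two differentials at two points, and obtain the theorem by taking a quotient. We also recover de Jong's formulas for the admissible pairing of Weierstrass points and for the invariant $\chi$.
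\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $X$ be a hyperelliptic curve of genus $g \geq 2$ over an algebraically closed field of characteristic different from~$2$, with Weierstrass points $w_1,\ldots,w_{2g+2}$. For distinct $i,j,k$, choose a coordinate $\tau$ on the hyperelliptic quotient of $X$ with its zero at $w_i$ and its pole at $w_j$, scaled so that $\prod_{r \neq i,j} \tau(w_r)=1$. Following J.~Gu\`ardia \cite{gu}, one calls $\ell_{ijk}=\tau(w_k)$ a \emph{symmetric root} of $X$. Its power $\ell_{ijk}^{2g}$ does not depend on the choice of $\tau$.

In \cite{dj}, R.~de Jong attaches to each pair $(w_i,w_k)$ a canonical non-zero element $q_{ik}$ of the Deligne self-pairing $\oo$ of the dualising sheaf. The construction, which we recall in Section~\ref{pairing}, works in families, where it yields a rational section of $\oo$. Our purpose is to give a short proof of the main result of that paper \cite[Theorem~3.1]{dj}.

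\begin{thmM}
Let $S$ be an integral scheme whose generic characteristic is not~$2$, and let $X \to S$ be a generically smooth semistable hyperelliptic curve of genus $g \geq 2$. Let $W_i,W_j,W_k$ be distinct sections which lie in the smooth locus and are fixed by the hyperelliptic involution. Then the equality
\[ q_{jk} = (-\ell_{ijk}^{2g})^{g-1} \, q_{ik} \]
of rational sections of $\oo$ holds.
\end{thmM}

The proof in \cite{dj} compares the divisors of the two sides on a normalised compactification of the moduli stack of hyperelliptic curves with three marked Weierstrass points. This requires an intersection computation on regular semistable models, based on work of I.~Kausz \cite{ka}, and it gives the result up to a unit of $\mathbb{Z}[1/2]$. The unit is then found from an analysis in residue characteristic~$2$ and a cocycle relation.

We work on the generic fiber only. Write it as $y^2=f(x)$, with $f$ monic of degree $2g+1$ and with $w_k$ at infinity, and put $a_i=x(w_i)$. We show that
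\[ q_{ik} = f'(a_i)^{g-1} \left\langle \frac{x^{g-1}\dd x}{2y} , \frac{\dd x}{2y} \right\rangle . \]
The bracket does not depend on $i$, and $f'(a_j)/f'(a_i)=-\ell_{ijk}^{2g}$. The Main Theorem follows, including its sign.

We also prove the three theorems stated in the introduction of \cite{dj}, keeping their letters. Let $K$ be a complete discrete valuation field, or $\mathbb{R}$ or $\mathbb{C}$; for example, a completion of a number field or function field. Let $X$ be a hyperelliptic curve of genus $g \geq 2$ over $K$. We write $|\cdot|_a$ and $(\,,\,)_a$ for the admissible norms and the admissible pairing of S.-W.~Zhang \cite{zh}. In Theorems A and B we assume that $X$ has semistable reduction if $K$ is non-archimedean. The invariant $\chi(X)$ is defined in Section~\ref{chi}.

\begin{thmA}
The bundle $(2g+1)\oo$ has a canonical nowhere vanishing section $q$ on the moduli stack of smooth hyperelliptic curves of genus $g$ over $\mathbb{Z}$, whose value at $X$ satisfies $-\log|q|_a=(2g-2)\chi(X)$.
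\end{thmA}

\begin{thmB}
If $\mathrm{char}\, K \neq 2$, then for every index $k$ one has
\[ \chi(X) = -2g \Big( \log|2| + \sum_{i \neq k} (w_i,w_k)_a \Big) . \]
\end{thmB}

\begin{thmC}
If $\mathrm{char}\, K \neq 2$, then for distinct $i,j,k$ one has
\[ (w_i-w_j,w_k)_a = -\frac{1}{2} \log|\ell_{ijk}| \, . \]
\end{thmC}

The construction of $q_{ik}$, and its compatibility with admissible metrics, are due to J.-B.~Bost, J.-F.~Mestre and L.~Moret-Bailly in genus~$2$ \cite[Section~1]{bmmb}, and to de Jong in general \cite[Section~6]{dj1}, \cite[Section~2]{dj}. The idea behind Theorems A and B, to compare two trivialisations by means of the Mumford isomorphism, is also from \cite{dj1} and \cite{dj}. What we add is the evaluation of $q_{ik}$, and a comparison in which one explicit curve accounts for the prime~$2$.

The numbers $|f'(a_i)|$ appear as local heights of Weierstrass points in \cite[Proposition~5.1]{dj2}, where this is deduced from Theorem~C. The archimedean values of $(w_i,w_k)_a$ are studied in \cite{dj3}. We know of no earlier proof of the Main Theorem other than the one in \cite{dj}.

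Section~\ref{pairing} contains the definition of $q_{ik}$ and a formula for it in local parameters. The Main Theorem and Theorem~C are proved in Section~\ref{main}, and Theorems A and B in Section~\ref{chi}. No result of \cite{dj} is assumed; references to it follow the arXiv version. Schemes are locally noetherian and separated. Tensor products of line bundles are written additively, and a divisor also stands for its line bundle. We put $n=2g-2$ throughout.

\section{Weierstrass points and the relative dualising sheaf} \label{pairing}

We use the following standard properties of the Deligne pairing \cite[Section~6]{de}. It is symmetric, bilinear and compatible with base change. One has $\langle W,L \rangle = W^*L$ for a section $W$ in the smooth locus, and $\langle L,\pi^*M \rangle = (\deg L)M$ for a line bundle $M$ on the base. Sections $l,m$ of $L,M$ whose divisors are relative and disjoint give a generator $\langle l,m \rangle$ of $\langle L,M \rangle$. Over a field one has
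\begin{equation} \label{rule}
\langle hl,m \rangle = h(\mathrm{div}\, m) \, \langle l,m \rangle
\end{equation}
for each rational function $h$ without zeroes or poles on $\mathrm{div}\, m$.

Let $S$ be integral, and let $\pi \colon X \to S$ be a generically smooth semistable hyperelliptic curve of genus $g$, with relative dualising sheaf $\omega$. Let $W_i,W_k$ be distinct sections in the smooth locus, fixed by the hyperelliptic involution. Put $T_i=W_i^*\omega$. Adjunction identifies $T_i$ with $-\langle W_i,W_i \rangle$, by sending $\dd t$ to the class of $t$ for a local equation $t$ of $W_i$.

On the generic fiber $nW_i$ is a canonical divisor, so that there $\omega \cong nW_i+(n+1)\pi^*T_i$. Pulling back such an isomorphism along $W_i$ gives an automorphism of $T_i$, and there is exactly one choice for which this is the identity. That choice extends to an isomorphism
\[ \alpha_i \colon \omega \isom nW_i+V_i+(n+1)\pi^*T_i \]
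on $X$, for a unique Cartier divisor $V_i$ not meeting the generic fiber. By the normalisation, $W_i^*V_i$ is canonically trivial and $W_i^*\alpha_i$ is the identity. Define $\alpha_k$ and $V_k$ in the same way, and put
\begin{align*}
B &= \langle W_i,V_k \rangle + \langle V_i,W_k \rangle \, , \\
N &= 2n \langle W_i,W_k \rangle + B + n(T_i+T_k) \, , \\
Q_{ik} &= -4g(g-1) \langle W_i,W_k \rangle - B + \langle V_i,V_k \rangle \, .
\end{align*}
The bundle $Q_{ik}$ has a canonical rational section $q_{ik}$, since on the generic fiber $W_i,W_k$ are disjoint and $V_i,V_k$ are empty.

Expanding by bilinearity, and using $4g(g-1)=n(n+2)$, we get:
\begin{align*}
\langle \alpha_i,\alpha_k \rangle \colon \oo & \isom n^2 \langle W_i,W_k \rangle + nB + \langle V_i,V_k \rangle + n(n+1)(T_i+T_k) \\
& = Q_{ik}+(n+1)N \, .
\end{align*}
Next consider the pullback
\[ W_k^*\alpha_i \colon T_k \isom n \langle W_i,W_k \rangle + \langle V_i,W_k \rangle + (n+1)T_i \, . \]
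Tensoring it with $W_i^*\alpha_k$ and cancelling $T_i+T_k$ gives a trivialisation $\beta \colon \mathcal{O}_S \isom N$. If we use $\beta$ to remove the $n+1$ copies of $N$, we arrive at an isomorphism
\[ \varphi_{ik} \colon \oo \isom Q_{ik} \, , \]
compatible with dominant base change. Through $\varphi_{ik}$ we regard $q_{ik}$ as a rational section of $\oo$.

\begin{remark}
This is the isomorphism $\varphi_{ik}$ of \cite[Section~2]{dj}. There, $n$ copies of $N$ are removed by $\beta$, and the last one by the isomorphism (2.4) of \emph{loc.\ cit.}, which comes from pulling back $\alpha_k\alpha_i^{-1}$ along $W_i$ and $W_k$. These two pullbacks are $W_i^*\alpha_k$ and $(W_k^*\alpha_i)^{-1}$, so that isomorphism is again $\beta$. In the notation of \cite{dj}, the quotient $q_{jk}/q_{ik}$ is $\psi_{ijk}(q_{ik}^{-1} \otimes q_{jk})$.
\end{remark}

Now let $S$ be the spectrum of a field. Choose local parameters $t_i,t_k$ at $W_i,W_k$, and differentials $\eta_i,\eta_k$ with divisors $nW_i,nW_k$. Name their leading coefficients as follows:
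\[ \begin{array}{c|cc}
 & \text{at } W_i & \text{at } W_k \\ \hline
\eta_i & (c_i t_i^n+\cdots)\,\dd t_i & (b_i+\cdots)\,\dd t_k \\
\eta_k & (b_k+\cdots)\,\dd t_i & (c_k t_k^n+\cdots)\,\dd t_k
\end{array} \]

\begin{lem} \label{leading}
The formula
\[ q_{ik} = \frac{c_ic_k}{(b_ib_k)^{n+1}} \, \langle \eta_i,\eta_k \rangle \]
holds in $\oo$.
\end{lem}

\begin{proof}
The divisors $V_i,V_k$ are empty. We trivialise $\langle W_i,W_k \rangle$ by its canonical section, so that $q_{ik}$ becomes the element $1$ of $Q_{ik}$. We use $\dd t_i,\dd t_k$ as bases of $T_i,T_k$.

As $\mathrm{div}\,\eta_i=nW_i$, we have $\alpha_i(\eta_i)=\gamma \cdot 1_{nW_i} \otimes \dd t_i^{\,n+1}$ for some constant $\gamma$. Dividing by $t_i^n$ and restricting to $W_i$ shows that $W_i^*\alpha_i$ sends $c_i\,\dd t_i$ to $\gamma\,\dd t_i$. Hence $\gamma=c_i$. Restricting to $W_k$ instead, we see that $W_k^*\alpha_i$ sends $b_i\,\dd t_k$ to $c_i\,\dd t_i^{\,n+1}$. The same holds with $i$ and $k$ interchanged, and therefore:
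\begin{align*}
\beta(1) &= \frac{c_ic_k}{b_ib_k} \, (\dd t_i \otimes \dd t_k)^n \, , \\
\langle \alpha_i(\eta_i),\alpha_k(\eta_k) \rangle &= (c_ic_k)^n \, (\dd t_i \otimes \dd t_k)^{n(n+1)} = \frac{(b_ib_k)^{n+1}}{c_ic_k} \, \beta(1)^{n+1} \, .
\end{align*}
Thus $\varphi_{ik}$ sends $\langle \eta_i,\eta_k \rangle$ to $(b_ib_k)^{n+1}(c_ic_k)^{-1}q_{ik}$.
\end{proof}

\section{Main result} \label{main}

Let $X$ be a hyperelliptic curve of genus $g$ over an algebraically closed field of characteristic different from~$2$. Fix a Weierstrass point $w_k$, and choose an equation
\[ y^2 = f(x) = \prod_{r \neq k} (x-a_r) \]
for $X$ with $w_k$ at infinity and $w_r=(a_r,0)$ for $r \neq k$. The differential $\eta=\dd x/2y$ has divisor $nw_k$, and $x^{g-1}\eta$ is regular and does not vanish at $w_k$. We put $\xi=\langle x^{g-1}\eta,\eta \rangle$.

\begin{thm} \label{explicit}
For each $i \neq k$ one has $q_{ik}=f'(a_i)^{g-1}\,\xi$.
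\end{thm}

\begin{proof}
We apply Lemma~\ref{leading} with
\[ \eta_i=(x-a_i)^{g-1}\eta \, , \quad \eta_k=\eta \, , \quad t_i=y \, , \quad t_k=x^g/y \, . \]
At $w_i$ we have $\eta=\dd y/f'(x)$ and $x-a_i=y^2/f'(a_i)+\cdots$, which gives:
\[ b_k=f'(a_i)^{-1} \, , \quad c_i=f'(a_i)^{-g} \, . \]
At $w_k$ we have $x=t_k^{-2}+\cdots$ and $y=t_k^{-2g-1}+\cdots$, because $f$ is monic. So $\eta=(-t_k^n+\cdots)\,\dd t_k$, which gives:
\[ c_k=b_i=-1 \, . \]
Since $n+1=2g-1$ is odd, the lemma yields $q_{ik}=f'(a_i)^{g-1}\langle \eta_i,\eta \rangle$. Finally, the function $\eta_i/(x^{g-1}\eta)=(1-a_i/x)^{g-1}$ equals $1$ at $w_k$, so $\langle \eta_i,\eta \rangle=\xi$ by (\ref{rule}).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
An equality of rational sections can be tested over an algebraic closure of the function field of $S$, where the notation above applies. The coordinate that defines $\ell_{ijk}$ has the form $\tau=c\,(x-a_i)/(x-a_j)$, and $\ell_{ijk}=\tau(w_k)=c$. The condition $\prod_{r \neq i,j}\tau(w_r)=1$ then reads:
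\[ \ell_{ijk}^{2g} = \prod_{r \neq i,j,k} \frac{a_j-a_r}{a_i-a_r} = -\frac{f'(a_j)}{f'(a_i)} \, . \]
By Theorem~\ref{explicit} we have $q_{jk}/q_{ik}=(f'(a_j)/f'(a_i))^{g-1}=(-\ell_{ijk}^{2g})^{g-1}$.
\end{proof}

We now take norms. Let $K$ be a complete discrete valuation field, or $\mathbb{R}$ or $\mathbb{C}$. On an algebraic closure $\bar{K}$ we use the absolute value for which $-\log|\cdot|$ extends the normalised valuation of $K$, or the euclidean one. Let $X$ be a hyperelliptic curve of genus $g$ over $K$.

On $X \otimes \bar{K}$ the bundles $\omega$ and $\mathcal{O}(P)$ carry canonical admissible metrics, and their Deligne pairings carry induced norms; see \cite[Sections 2 and 4]{zh}. Tensor products of admissible metrics and constant metrics are admissible. We need three properties:
\begin{itemize}
\item[(a)] for $P \neq Q$, the canonical section of $\langle P,Q \rangle$ has norm $\exp(-(P,Q)_a)$;
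\item[(b)] an isomorphism between admissibly metrised line bundles has constant norm;
\item[(c)] adjunction, and the canonical isomorphisms of Deligne pairings listed at the beginning of Section~\ref{pairing}, are isometries.
\end{itemize}

\begin{proof}[Proof of Theorem C]
The norm of $\alpha_i$ is constant by (b), and it equals $1$ at $w_i$ by (c). So $\alpha_i$ is an isometry, and so is $\alpha_k$. By (c) the same is then true of $\beta$ and $\varphi_{ik}$. From (a) we obtain:
\begin{equation} \label{norm}
\log|q_{ik}|_a = 4g(g-1)\,(w_i,w_k)_a \, .
\end{equation}
The Main Theorem now gives $4g(g-1)(w_j-w_i,w_k)_a=2g(g-1)\log|\ell_{ijk}|$.
\end{proof}

\begin{remark}
In \cite[Remark~3.6]{dj} de Jong asks for a proof of the archimedean case of Theorem~C that avoids moduli spaces. The proof above is of this kind, at all places. One can also leave out the Deligne pairing. Put $G=\exp(-(w_i,w_k)_a)$, and let $\rho_i,\rho_k$ be the admissible norms of $\dd t_i$ at $w_i$ and of $\dd t_k$ at $w_k$. Evaluating the isometries $\alpha_i$ at $w_k$ and $\alpha_k$ at $w_i$, with the coefficients found in Theorem~\ref{explicit}, gives:
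\[ \rho_k = |f'(a_i)|^{-g}\rho_i^{\,n+1}G^n \, , \quad |f'(a_i)|^{-1}\rho_i = \rho_k^{\,n+1}G^n \, . \]
Eliminating $\rho_i$ leaves $G=\rho_k^{-1}|f'(a_i)|^{-1/(4g)}$, and $\rho_k$ is independent of $i$.
\end{remark}

\section{The invariant $\chi$} \label{chi}

Let $\mathcal{I}_g$ be the moduli stack of smooth hyperelliptic curves of genus $g$ over $\mathbb{Z}$, and let $\lambda=\det \pi_*\omega$. On $\mathcal{I}_g$ we have the discriminant $\Lambda$, a nowhere vanishing section of $(8g+4)\lambda$ \cite[Section~2]{ma}. We also have the Mumford isomorphism $\mu \colon 12\lambda \isom \oo$, which is canonical up to sign \cite[Th\'eor\`eme~2.1]{mb}.

Let $K$ and $X$ be as at the end of Section~\ref{main}. If $K$ is non-archimedean, assume that $X$ has semistable reduction. The minimal regular model of $X$ then defines a lattice in $\lambda$, and hence a norm $\|\cdot\|$. Let $\delta(X)$ be the number of singular points of its special fiber. Let
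\[ \varepsilon(X) = \int g_X(x,x)\big((2g-2)\mu_X+\delta_{K_X}\big) \]
be Zhang's invariant, formed from the admissible Green's function $g_X$, the admissible measure $\mu_X$ and the canonical divisor $K_X$ of the reduction graph.

If $K$ is archimedean, let $\|\cdot\|$ be the norm on $\lambda$ induced by the inner product $\frac{i}{2}\int \eta \wedge \bar{\eta}'$. Put $\varepsilon(X)=0$ and $\delta(X)=\delta_F(X)-4g\log(2\pi)$, where $\delta_F$ is the Faltings delta-invariant. In both cases $\chi(X)$ is defined in \cite{dj} by:
\begin{equation} \label{defchi}
(2g-2)\chi(X) = -3\log\|\Lambda\| - (2g+1)\big(\delta(X)+\varepsilon(X)\big) \, .
\end{equation}

We use the local Noether formula: for non-zero $s$ in $12\lambda$ one has
\begin{equation} \label{noether}
-\log|\mu(s)|_a = -\log\|s\| - \delta(X) - \varepsilon(X) \, .
\end{equation}
For archimedean $K$ this is \cite[Th\'eor\`eme~2.2]{mb}. For non-archimedean $K$ it combines two facts. By \cite[Th\'eor\`eme~2.1]{mb}, the map $\mu$ takes a generator of $12\lambda$ to an element of order $-\delta(X)$ in the lattice $\oo$ of the minimal regular model. By \cite[Theorem~4.4]{zh}, $-\log|\cdot|_a$ equals this order minus $\varepsilon(X)$.

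\begin{proof}[Proof of Theorem A]
Put $q=\mu^{\otimes 2g+1}(\Lambda^{\otimes 3})$. This is a nowhere vanishing section of $(2g+1)\oo$ on $\mathcal{I}_g$, and $-\log|q|_a=(2g-2)\chi(X)$ by (\ref{defchi}) and (\ref{noether}). Replacing $\mu$ by $-\mu$ replaces $q$ by $-q$. The next proposition singles out one of the two signs.
\end{proof}

\begin{prop} \label{product}
For one choice of the sign of $\mu$, the formula
\[ q = 2^{4g(g-1)} \bigotimes_{i \neq k} q_{ik} \]
holds for every hyperelliptic curve of genus $g$ over an algebraically closed field of characteristic different from~$2$, and every index $k$.
\end{prop}

\begin{proof}
Number the points so that $k=2g+2$, and put $D=\prod_{i \neq k}f'(a_i)$. By Theorem~\ref{explicit} the right hand side equals $(2^{4g}D)^{g-1}\xi^{\otimes 2g+1}$.

Regard the $a_r$ as indeterminates, so that $y^2=f(x)$ defines a smooth hyperelliptic curve over $A=\mathbb{Z}[a_1,\ldots,a_{2g+1},1/(2D)]$. The differentials $\eta$ and $x^{g-1}\eta$ have no common zero in any fiber, so $\xi$ generates $\oo$ over $A$. Hence
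\[ q = u \cdot (2^{4g}D)^{g-1}\xi^{\otimes 2g+1} \]
for some $u \in A^\times$. Every pair $(X,w_k)$ in the proposition is a specialisation of this curve, so it suffices to show that $u=\pm 1$.

By unique factorisation, $u=\pm 2^m\prod_{r<s}(a_r-a_s)^{m_{rs}}$ with integer exponents. At a complex point of $\mathrm{Spec}(A)$ the value of $u$ is the quotient of the two sides in the proposition, so it depends only on the isomorphism class of $(X,w_k)$. Thus $u$ is unchanged when the $a_r$ are permuted, and when they are multiplied by a common scalar. The first property makes all $m_{rs}$ equal, and the second makes their sum zero. So $u=\pm 2^m$.

To find $m$, consider the proper curve over $\mathbb{Z}_{(2)}$ with affine charts
\[ y^2+y=x^{2g+1} \, , \qquad y_1^2+x_1^{g+1}y_1=x_1 \, , \]
glued by $x_1=1/x$ and $y_1=y/x^{g+1}$. By the Jacobian criterion it is a smooth hyperelliptic curve. The differential $\eta=\dd x/(2y+1)$ generates $\omega$ on the first chart, and $x^{g-1}\eta=-\dd x_1/(2y_1+x_1^{g+1})$ generates $\omega$ on the second. So $\xi=\langle x^{g-1}\eta,\eta \rangle$ generates $\oo$ over $\mathbb{Z}_{(2)}$.

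On the generic fiber, the substitution of $y$ for $y+\frac{1}{2}$ turns $\eta$ into $\dd x/2y$ and gives $f=x^{2g+1}+\frac{1}{4}$. For this $f$ we have $2^{4g}D=(2g+1)^{2g+1}$, which is odd. Since $q$ generates $(2g+1)\oo$ over $\mathbb{Z}_{(2)}$, we conclude that $u$ is a unit at~$2$. Hence $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem~A, Proposition~\ref{product} and (\ref{norm}) we have:
\[ (2g-2)\chi(X) = -\log|q|_a = -4g(g-1)\Big(\log|2|+\sum_{i \neq k}(w_i,w_k)_a\Big) \, . \]
Dividing by $2g-2$ gives the result.
\end{proof}

\begin{remark}
Our $q$ is the section constructed in \cite[Section~5]{dj}. It is defined there as $(2^{4g}d_{ik})^{g-1}q_{ik}^{\otimes 2g+1}$, where $d_{ik}$ is the product of the differences $\ell_{ikr}-\ell_{iks}$ over all $r \neq s$ outside $\{i,k\}$. In our coordinates $\ell_{ikr}=c\,(a_r-a_i)$ with $c^{2g}f'(a_i)=1$, so that
\[ d_{ik} = c^{2g(2g-1)} \, D \, f'(a_i)^{-2} = D \, f'(a_i)^{-(2g+1)} \, . \]
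Theorem~\ref{explicit} then gives $(2^{4g}d_{ik})^{g-1}q_{ik}^{\otimes 2g+1}=(2^{4g}D)^{g-1}\xi^{\otimes 2g+1}=q$.
\end{remark}

\end{document}
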